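\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Hitchin Connections for Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen, Gukov and Pei asked for a projectively flat connection, over
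the moduli of curves, on the space of sections of a power of the
determinant line bundle on the moduli of Higgs bundles. We show that
there is none, for any simple simply-connected group, any level and any
genus $g\geq 3$. For $g\geq 4$ the obstruction persists if each weight
space is allowed its own central charge. At every positive level we
then construct a family of filtered deformations of these spaces which
do carry projectively flat connections. These connections satisfy a
form of Griffiths transversality, with the quadratic Hitchin
hamiltonians as leading terms. They have no parallel transport, and we
prove that this is unavoidable for a filtered deformation.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Verlinde spaces.}

Fix a simple simply-connected complex group $G$, with dual Coxeter
number $\hv$. For a smooth projective curve $X$ of genus $g$, write
$\Bun(X)$ for the stack of $G$--bundles on $X$ and $\Ll$ for the
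positive generator of its Picard group. The Verlinde spaces
$H^0(\Bun(X),\Ll^k)$ are the fibers of a vector bundle $\V_k$ over the
moduli stack $\M$ of curves of genus $g$. This bundle has a
projectively flat connection \cite{TUY,Hi,ADW,Fa}, whose monodromy
gives the quantum representations of the mapping class group.

One may replace $\Bun(X)$ by its cotangent stack $\Higgs(X)$. The space
of sections of $\Ll^k$ becomes infinite-dimensional, but rescaling of
the Higgs field splits it into finite-dimensional weight spaces. As $X$
varies we obtain a graded bundle on $\M$,
$$\Hh_k=\bigoplus_{n\geq 0}\Hh_{k,n},\qquad \Hh_{k,0}=\V_k .$$
The ranks of the $\Hh_{k,n}$ are given by the equivariant Verlinde
formula. It was proposed by Gukov and Pei \cite{GP}, and proved by
Andersen, Gukov and Pei \cite{AGP} and by Halpern-Leistner \cite{HL}
from the index theorem of Teleman and Woodward \cite{TW}.

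These ranks obey the gluing rules of a two-dimensional topological
field theory. In the introduction to \cite{AGP} it is predicted that
the bundles themselves form a deformed modular functor, which would
give a geometric construction of complex Chern--Simons theory. The
first requirement, stated there as an open problem, is a projectively
flat connection on $\Hh_k$ analogous to that of Hitchin and
Tsuchiya--Ueno--Yamada.

\subsection{Main results.}

We show that this connection does not exist, and we construct a
replacement for it. Connections are always taken over the stack $\M$,
so that on Teichm\"uller space they are invariant under the mapping
class group. By a {\em completion} of $\Hh_k$ we mean any sheaf of
$\Oo$--modules between $\bigoplus_n\Hh_{k,n}$ and $\prod_n\Hh_{k,n}$.
A {\em filtered deformation} of $\Hh_k$ is an increasing union
$\E=\bigcup_{n\geq0}F_n$ of holomorphic vector bundles with
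$F_n/F_{n-1}\cong\Hh_{k,n}$, where $F_{-1}=0$.

\subsubsection{\bf Theorem.}\label{no}
{\em Let $g\geq 3$ and $k\geq 0$.
\begin{enumerate}
\item Neither $\Hh_k$ nor any completion of it has a holomorphic
projective connection, flat or not. Nor does $\Hh_k$ have a $C^\infty$
projectively flat connection preserving the grading.

\item Let $g\geq 4$. Suppose that $n$ is sufficiently large, or that
$n=1$ and $k\geq 2$. If $\Hh_{k,n}\neq 0$, then $\Hh_{k,n}$ has no
projectively flat connection, even as a $C^\infty$ bundle.

\item A filtered deformation of $\Hh_k$ with a holomorphic projectively
flat connection is never locally generated by horizontal sections.
\end{enumerate}
}

Part (2) shows that it does not help to give each weight space its own
central charge, or to twist each one by its own line bundle. Part (3)
leaves room for a flat connection on a filtered deformation, provided
that it has no parallel transport. Our second theorem produces such
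connections. For a tangent vector $v\in H^1(X,\Theta_X)$ to $\M$, let
$Q_v$ be the corresponding quadratic Hitchin hamiltonian.

\subsubsection{\bf Theorem.}\label{yes}
{\em Let $g\geq 3$, $k\geq 1$ and $a\in\C\setminus\{-\hv,-\hv-k\}$, and
put
$$\epsilon=\frac{k}{(a+\hv)(a+k+\hv)} .$$
Let $\E_{k,a}$ be the sheaf on $\M$ of fiberwise twisted differential
operators from $\Ll^a$ to $\Ll^{a+k}$, filtered by order.
\begin{enumerate}
\item $\E_{k,a}$ is an algebraic filtered deformation of $\Hh_k$.

\item It has a canonical projectively flat connection $\nabla$, of
central charge $-\epsilon\,\hv\dim G$. We have
$\nabla_vF_n\subset F_{n+2}$, and the induced map
$\Hh_{k,n}\to\Hh_{k,n+2}$ is multiplication by $\epsilon Q_v$.

\item If $a$ is a non-negative integer, the natural map
$\E_{k,a}\to\mathcal Hom(\V_a,\V_{a+k})$ is horizontal for the usual
Hitchin connections. For fixed $n$ it is injective on $F_n$ once $a$ is
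large enough.
\end{enumerate}
}

\subsubsection{}
As $a$ varies, every nonzero central charge occurs. For $G=SL_2$ and
$k=1$ we identify $\E_{k,a}$ completely: it is the twisted $\D$--module
induced from the vector bundle $\V_1$ (Proposition~\ref{level one}).

We do not treat genus two or the behavior of $\E_{k,a}$ at nodal
curves, and we do not decide whether Theorem~\ref{no}(2) holds for the
remaining values of $n$. None of this affects the negative answer,
since a modular functor requires a connection in every genus and on all
weight spaces.

\subsection{Earlier work.}

Witten \cite{Wi} quantized complex Chern--Simons theory in a real
polarization. The resulting Hitchin--Witten connection, studied in
\cite{AG}, acts on smooth sections over the moduli of bundles, so it
does not give a connection on $\Hh_k$. A K\"ahler quantization in genus
one is constructed in \cite{AMR}. For $n=0$, projective flatness is used
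in \cite{MOPPZ} to compute Chern characters. We argue in the opposite
direction.

Theorem~\ref{yes} has two inputs. One is the vanishing theorem of
\cite{AGP,HL}, whose method is due to Teleman. The other is the
construction by Ben-Zvi and Frenkel \cite{BF} of heat operators at
every non-critical complex level. The use of the Hitchin connection to
differentiate operators between Verlinde spaces is familiar from
Andersen's work on Toeplitz operators \cite{An}. For $k=0$ and
$a=-\hv$, the lifting of symbols to differential operators is the
theorem of Beilinson and Drinfeld \cite{BD}. Our connection is a
difference of two Segal--Sugawara operators, as in the coset
construction \cite{GKO}.

\subsubsection{Outline of the paper.}
Section~\ref{bundles} shows that $\Hh_k$ is a graded vector bundle,
finite over the algebra of Hitchin hamiltonians. In
Section~\ref{slopes} we restrict it to a complete curve in $\M$ and
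prove parts (1) and (3) of Theorem~\ref{no}. Part (2) is proved in
Section~\ref{chern} by a computation in $H^4(\M,\Q)$.
Theorem~\ref{yes} is proved in Section~\ref{deformation}.

\section{The Higgs Verlinde Bundles.}\label{bundles}

This section collects the known facts about Higgs bundles that we use
and puts them in families. From now on $g\geq 3$.

\subsection{Moduli stacks.}\label{facts}

Let $\pi:\Xf\to\M$ be the universal curve, $\omega$ its relative
canonical bundle, and $\Pi:\Bun\to\M$ the stack of curves with a
$G$--bundle. We normalize $\Ll$ on $\Bun$ to be trivial along the
section given by the trivial bundle. Let $\mathcal P$ be the universal
bundle on $\Bun\times_\M\Xf$, let $q$ be the projection to $\Bun$, and
put $\T=R^1q_*\ad\mathcal P$. By Serre duality the stack $\Higgs$ of
Higgs bundles is the relative spectrum of $\Sym\T$ over $\Bun$. Thus
$$\Hh_{k,n}=\Pi_*(\Sym^n\T\otimes\Ll^k).$$
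The open substack $\Bun^s$ of stable bundles is a smooth
Deligne--Mumford stack of finite type. We write $\Higgs^{ss}$ for the
open substack of semistable Higgs bundles.

Let $2=d_1<d_2\leq\dots\leq d_r$ be the degrees of the basic invariants
of $G$. Put
$$A_i=\pi_*\omega^{d_i},\qquad N_i=\rk A_i=(2d_i-1)(g-1),\qquad
N=\sum_iN_i=(g-1)\dim G .$$
The Hitchin map is a morphism $\chi:\Higgs\to A=\bigoplus_iA_i$. The
algebra of Hitchin hamiltonians is $\R=\Sym A^*$, graded so that
$A_i^*$ has degree $d_i$. It acts on $\Hh_k$. Since $A_1^*$ is the
tangent bundle $\Theta_\M$, a vector field $v$ defines a section $Q_v$
of $\R_2$.

We use the following results.
\begin{enumerate}
\item[(a)] (\cite{BD}, \S\S1.1, 2.1, 2.2.) The stack $\Higgs(X)$ is
reduced and irreducible of dimension $2N$. For a smooth chart
$U\to\Bun(X)$, a local basis of the relative tangent sheaf of the chart
gives a regular sequence of functions on $T^*U$, which cuts out the
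pullback of $\Higgs(X)$. The Hitchin map of $X$ is flat and surjective,
and every function on $\Higgs(X)$ comes from its base.

\item[(b)] (\cite{Fa,Si,dC}.) In any family of curves, $\Higgs^{ss}$
has a good moduli space, which is projective over $A$.

\item[(c)] (\cite{Fa}, Theorem II.6.) The complement of $T^*\Bun^s(X)$
in $\Higgs(X)$ has codimension at least two.

\item[(d)] (\cite{AGP}, \S3, and \cite{HL}.) For $k\geq1$, $i\geq 1$
and $n\geq0$ we have $H^i(\Bun(X),\Sym^n\T\otimes\Ll^k)=0$.
\end{enumerate}
In the references, (d) is stated for symmetric powers of the tangent
complex. These agree with $\Sym^n\T$ by (a). It also follows from (a)
that $\Higgs$ is flat over $\M$ and is a local complete intersection,
hence Cohen--Macaulay.

\subsection{Direct images.}

\subsubsection{\bf Proposition.}\label{finite}
{\em Let $k\geq 0$.
\begin{enumerate}
\item $\Hh_{k,n}$ is a vector bundle, with fiber
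$H^0(\Bun(X),\Sym^n\T\otimes\Ll^k)$ at $X$. Neither the bundle nor its
fibers change if $\Bun$ is replaced by $\Bun^s$.

\item $\Hh_k$ is a locally finitely generated $\R$--module, and each of
its fibers is torsion-free over the corresponding fiber of $\R$.

\item If $k\geq1$ and $S$ is an affine scheme \'etale over $\M$, then
$H^1(\Bun_S,\Sym^n\T\otimes\Ll^k)=0$.
\end{enumerate}
}

\subsubsection{Proof.}
An unstable Higgs bundle has a reduction to a maximal parabolic
subgroup compatible with the Higgs field. If $L$ is the Levi factor,
its image under $\chi$ therefore comes from the Hitchin base of $L$.
That base has dimension $(g-1)\dim L+1$. As $\chi$ is flat, the
unstable locus has codimension at least
$$(g-1)(\dim G-\dim L)-1\geq 2g-3\geq 3 .$$
Since $\Higgs$ is Cohen--Macaulay, restriction to $\Higgs^{ss}$ is an
isomorphism on $H^0$ and $H^1$ of $\Ll^k$. This holds both over $S$ and
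for a single curve.

Let $K_n$ be the part of weight $n$ in $R\Gamma(\Higgs^{ss}_S,\Ll^k)$.
Direct image to a good moduli space is exact, commutes with base
change, and preserves coherence and flatness over $S$. Hence $K_n$ is
represented by a bounded complex of flat $\Oo(S)$--modules in
non-negative degrees, compatibly with base change. By (b), each
$H^i(\Higgs^{ss}_S,\Ll^k)$ is a finitely generated graded
$\R(S)$--module. This gives the finite generation in (2). It also shows
that the cohomology of $K_n$ is finitely generated over $\Oo(S)$, so
that the usual base change theorems apply to $K_n$.

If $k\geq1$, the fibers of $K_n$ have no $H^1$, by (d). Therefore
$H^1(K_n)=0$, and $H^0(K_n)$ is locally free and commutes with base
change. If $k=0$, the dimension of $H^0$ of the fibers is constant by
(a), and Grauert's theorem gives the same conclusion for $H^0(K_n)$.
The assertion about $\Bun^s$ follows from (c). Finally, the fibers of
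$\Hh_k$ are torsion-free because $\Higgs(X)$ is integral and $\chi$ is
surjective. \qed

\section{Slopes.}\label{slopes}

Here we show that the bundles $\Hh_{k,n}$ become arbitrarily negative
along a complete curve in $\M$, and compare this with the constraint
imposed by a connection.

\subsection{Projective connections on a complete curve.}\label{curve}

Since $g\geq3$, the complement of the coarse moduli space in its Satake
compactification has codimension at least two. Hence there is a
non-constant morphism $B\to\M$ from a smooth connected projective
curve. We fix one. In the rest of this section all sheaves are pulled
back to $B$.

A holomorphic projective connection on a sheaf of $\Oo$--modules
consists of connections $\nabla_\alpha$ on the members of an open cover
such that
$$\nabla_\alpha-\nabla_\beta=\eta_{\alpha\beta}\cdot\mathrm{id}$$
for holomorphic one-forms $\eta_{\alpha\beta}$. It is projectively flat
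if the $\nabla_\alpha$ can be chosen flat. If the sheaf is a nonzero
vector bundle $W$ on $B$, then $\eta\cdot\mathrm{id}$ represents its
Atiyah class. Taking the trace, we see that the slope $\deg W/\rk W$ is
a number $\mu(\eta)$ which depends only on the class of $\eta$ in
$H^1(B,\Omega_B)=\C$.

A subsheaf preserved by the $\nabla_\alpha$ inherits a projective
connection with the same cocycle $\eta$. So does any direct summand,
whether preserved or not: if $i$ and $p$ are the inclusion and the
projection, take $p\nabla_\alpha i$.

\subsection{Negativity.}

Write $\mu_{\max}(W)$ for the largest slope of a nonzero subsheaf of
$W$, and $\mu_{\min}(W)=-\mu_{\max}(W^*)$.

\subsubsection{\bf Proposition.}\label{negative}
{\em There are constants $\gamma>0$ and $C$ such that
$\mu_{\max}(\Hh_{k,n})\leq C-\gamma n$ whenever $\Hh_{k,n}\neq0$.}

\subsubsection{Proof.}
For a non-isotrivial family of smooth curves over $B$, the bundle
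$\pi_*\omega^d$ is ample for every $d\geq2$ \cite{EV}. Hence
$\gamma=\min_i\mu_{\min}(A_i)/d_i$ is positive. In characteristic zero
$\mu_{\max}$ is additive under tensor products. Each $\R_m$ is a sum of
direct summands of tensor products of the $A_i^*$ of total degree $m$,
so $\mu_{\max}(\R_m)\leq-\gamma m$.

By Proposition~\ref{finite}, $\Hh_k$ is a finitely generated
torsion-free graded $\R$--module. Its dual
$\Hh_k^\vee=\mathcal Hom_\R(\Hh_k,\R)$ is generated by a finite sum
$U=\bigoplus_jU_j$ of its graded pieces, and these are vector bundles
on $B$. Dualizing the surjection $U\otimes\R\to\Hh_k^\vee$ gives
injections
$$\Hh_k\hookrightarrow\Hh_k^{\vee\vee}\hookrightarrow U^*\otimes\R .$$
Thus $\Hh_{k,n}$ is a subsheaf of $\bigoplus_jU_j^*\otimes\R_{n+j}$,
and the bound follows. \qed

\subsubsection{Proof of Theorem \ref{no}(1).}
Since $\V_k\neq0$ and $\Hh_k$ is torsion-free, $\Hh_{k,n}\neq0$ for all
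even $n$. By Proposition~\ref{negative} the slopes of these bundles
tend to $-\infty$.

Each $\Hh_{k,n}$ is a direct summand of $\Hh_k$ and of any completion.
A holomorphic projective connection would therefore force all these
slopes to equal $\mu(\eta)$, by \S\ref{curve}. A $C^\infty$
projectively flat connection preserving the grading would induce
connections on the $\Hh_{k,n}$ with a common scalar curvature form. By
Chern--Weil theory the slopes would again be equal. \qed

\subsection{Horizontal subsheaves.}

\subsubsection{\bf Proposition.}\label{bounded}
{\em Let $\E$ be a filtered deformation of $\Hh_k$ on $B$, with a
holomorphic projective connection. Then the coherent subsheaves of $\E$
preserved by the connection have bounded rank.}

\subsubsection{Proof.}
Let $W$ be such a subsheaf. As $B$ is compact, $W$ lies in some $F_m$.
It is thus a vector bundle, and $\deg W=\mu(\eta)\rk W$. The induced
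filtration of $W$ has graded pieces $\gr_nW\subset\Hh_{k,n}$, of ranks
$w_n$ say. Adding their degrees and applying
Proposition~\ref{negative}, we get
$$\sum_nw_n\bigl(\gamma n-C+\mu(\eta)\bigr)\leq0 .$$
Choose $n_0$ such that the expression in parentheses is at least $1$
for $n\geq n_0$. Then
$$\sum_{n\geq n_0}w_n\leq
\sum_{n<n_0}\bigl|\gamma n-C+\mu(\eta)\bigr|\rk\Hh_{k,n}.$$
Together with $w_n\leq\rk\Hh_{k,n}$ for $n<n_0$, this bounds $\rk W$
independently of $W$. \qed

\subsubsection{Proof of Theorem \ref{no}(3).}
Suppose that $\E$ is locally generated by horizontal sections. Then so
is its pullback to $B$. Fix $n$, and let $W_j$ be the coherent subsheaf
generated by the derivatives of order at most $j$ of sections of $F_n$.
It does not depend on the choice of the local connections
$\nabla_\alpha$.

Near a point of $B$, the bundle $F_n$ lies in the span of finitely many
horizontal sections, and therefore so do all the $W_j$. Hence
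$\rk W_{j+1}=\rk W_j$ for some $j$. Let $W$ be the saturation of $W_j$
in $\E$, so that $W_{j+1}\subset W$. If $W_j\subset F_m$, then
$W\subset F_m$ because $\E/F_m$ is torsion-free. So $W$ is coherent. It
is preserved by the connection, since $fs\in W_j$ implies
$$f^2\nabla s=f\nabla(fs)-df\cdot fs\in W_{j+1}\otimes\Omega_B .$$
But $W$ contains $F_n$, whose rank is unbounded as $n$ grows. This
contradicts Proposition~\ref{bounded}. \qed

\section{Chern Characters.}\label{chern}

We now return to $\M$ and consider one weight space at a time. For a
nonzero vector bundle $W$ on $\M$ put
$$\Delta(W)=\frac{\ch_2W}{\rk W}
-\frac12\left(\frac{\ch_1W}{\rk W}\right)^2\in H^4(\M,\Q).$$
If $W$ has a $C^\infty$ projectively flat connection, then
$\ch W=\rk W\cdot\exp(c_1(W)/\rk W)$, and so $\Delta(W)=0$. We will
show that $\Delta(\Hh_{k,n})\neq0$ in the cases listed in
Theorem~\ref{no}(2).

\subsection{Tautological classes.}

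Let $\psi=c_1(\omega)$ and $\kappa_m=\pi_*\psi^{m+1}$. Define the
Bernoulli polynomials by $ue^{du}/(e^u-1)=\sum_mB_m(d)u^m/m!$, so that
$$B_1(d)=d-\tfrac12,\qquad B_2(d)=d^2-d+\tfrac16,\qquad
B_3(d)=d(d-\tfrac12)(d-1).$$
The Grothendieck--Riemann--Roch theorem gives, as in \cite{Mu},
\begin{equation}\label{GRR}
\ch_mA_i=\frac{B_{m+1}(d_i)}{(m+1)!}\,\kappa_m .
\end{equation}

For $g\geq6$ the classes $\kappa_1^2$ and $\kappa_2$ are linearly
independent. Indeed, the $\kappa_m$ with $m\geq1$ are algebraically
independent in stable cohomology, which injects into $H^*(\M,\Q)$ in
degrees at most $2g/3$ (see \cite{Wa}). For $g=4$ and $g=5$ we have
$\kappa_2\neq0$, and $\kappa_1^2$ equals $\frac{32}3\kappa_2$ and
$\frac{72}5\kappa_2$ respectively \cite{Fb}.

Given a finite list $\mathbf d$ of rational numbers $d>1$, put
$$x=\sum_{d\in\mathbf d}\frac{B_2(d)}{d},\qquad
y=\sum_{d\in\mathbf d}\frac{B_3(d)}{d^2},\qquad
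z=\sum_{d\in\mathbf d}B_1(d),$$
$$\Xi(\mathbf d)=\frac y6\,\kappa_2-\frac{x^2}{16(g-1)z}\,\kappa_1^2 .$$

\subsubsection{\bf Lemma.}\label{Xi}
{\em Let $g\geq4$. Then $\Xi(\mathbf d)\neq0$ if $\mathbf d$ has a
single entry, or if all its entries are at least $2$.}

\subsubsection{Proof.}
The numbers $x,y,z$ are positive, which settles the case $g\geq6$. For
$g=4,5$ the class $\kappa_1^2/(g-1)$ is a multiple of $\kappa_2$ with
coefficient at least $32/9$. So it suffices to show that
$yz<\frac43x^2$.

For a single entry $d$, put $u=d(d-1)>0$. Then
$$d^2yz=u(u+\tfrac14)<(u+\tfrac16)^2=d^2x^2 .$$
If all entries are at least $2$, then
$$\sqrt{yz}\leq\frac{y+z}2=\sum_d\Bigl(d-1+\frac1{4d}\Bigr)
\leq\frac{27}{26}\sum_d\Bigl(d-1+\frac1{6d}\Bigr)=\frac{27}{26}\,x,$$
and $(27/26)^2<4/3$. \qed

\subsection{Large weights.}

\subsubsection{\bf Proposition.}\label{asymptotic}
{\em As $n\to\infty$ through values with $\Hh_{k,n}\neq0$,
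$$\Delta(\Hh_{k,n})=\frac{n^2}{N(N+1)}\,\Xi(d_1,\dots,d_r)+O(n).$$
}

\subsubsection{Proof.}
For a graded bundle $W$ write $\ch(W;t)=\sum_n\ch(W_n)t^n$. By the
splitting principle and \eqref{GRR},
$$\ch(\R;t)=\prod_i(1-t^{d_i})^{-N_i}\cdot
\exp\bigl(-\xi_1(t)\kappa_1+\xi_2(t)\kappa_2+\cdots\bigr),$$
where the omitted terms have cohomological degree at least six, and
$$\xi_1(t)=\sum_i\frac{B_2(d_i)}2\,\frac{t^{d_i}}{1-t^{d_i}},\qquad
\xi_2(t)=\sum_i\frac{B_3(d_i)}6\,\frac{t^{d_i}}{(1-t^{d_i})^2}.$$
Let $x,y,z$ be the numbers attached to the list $(d_1,\dots,d_r)$. Then
$N=2(g-1)z$, and as $t\to1$,
$$\xi_1(t)\sim\frac{x}{2(1-t)},\qquad \xi_2(t)\sim\frac{y}{6(1-t)^2}.$$

Let $\delta\in\{1,2\}$ be the greatest common divisor of the $d_i$. The
sum $W$ of the $\Hh_{k,n}$ over one residue class modulo $\delta$ is an
$\R$--submodule of $\Hh_k$. It suffices to treat each nonzero $W$
separately.

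The Koszul complex $\Lambda^\bullet A^*\otimes W$ is exact in all large
degrees, because $W$ is locally finitely generated and $\M$ is
quasi-compact. Therefore
$$\ch(W;t)=P(t)\ch(\R;t)$$
for a polynomial $P$ with coefficients in $H^{2*}(\M,\Q)$. The fibers
of $W$ are nonzero and torsion-free, so their Hilbert series has a pole
of order exactly $N$ at $t=1$. This means that the component of $P(1)$
in $H^0$ is nonzero.

Consider the components of $\ch(W;t)$ in $H^0$, $H^2$ and $H^4$. For
some constant $C_0>0$, their leading terms at $t=1$ are
$$\frac{C_0}{(1-t)^N},\qquad
-\frac{C_0}{(1-t)^{N+1}}\cdot\frac{x\kappa_1}2,\qquad
\frac{C_0}{(1-t)^{N+2}}
\Bigl(\frac{y\kappa_2}6+\frac{x^2\kappa_1^2}8\Bigr).$$
The components of $P$ of positive cohomological degree contribute only
poles of lower order. If $\delta=2$, the pole at $t=-1$ doubles all the
resulting coefficients in the chosen residue class. At a root of unity
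$\zeta$ with $\zeta^\delta\neq1$ we have $\zeta^{d_i}\neq1$ for some
$i$, so the three orders of pole drop by at least $N_i\geq6$.

Expanding in partial fractions and comparing the coefficients of $t^n$,
we obtain
\begin{align*}
\frac{\ch_1W_n}{\rk W_n}&=-\frac nN\cdot\frac{x\kappa_1}2+O(1),\\
\frac{\ch_2W_n}{\rk W_n}&=\frac{n^2}{N(N+1)}
\Bigl(\frac{y\kappa_2}6+\frac{x^2\kappa_1^2}8\Bigr)+O(n).
\end{align*}
Hence
$$\Delta(W_n)=\frac{n^2}{N(N+1)}
\Bigl(\frac{y\kappa_2}6-\frac{x^2\kappa_1^2}{8N}\Bigr)+O(n),$$
and the class in parentheses is $\Xi(d_1,\dots,d_r)$. \qed

\subsection{Weight one.}

Let $k\geq2$, so that the highest root is an integrable weight of level
$k$. Its conformal weight is $w=\hv/(k+\hv)$. For a point $o\in X$, the
space $H^0(\Bun(X),\Ll^k\otimes\ad\mathcal P_o)$ is the space of
conformal blocks with the adjoint representation at $o$ \cite{LS}, and
the higher cohomology vanishes \cite{Te}. These spaces form a
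projectively flat bundle $\W$ on $\Xf$. Its Atiyah algebra is computed
in \cite{TUY,Ts}, and gives
\begin{equation}\label{chW}
\ch\W=\rk\W\cdot\exp(-w\psi+b\kappa_1)
\end{equation}
for a rational number $b$ whose value we do not need. (Here $\W$ is the
dual of the bundle of coinvariants.)

\subsubsection{\bf Proposition.}\label{one}
{\em Let $k\geq2$ and $d=1+w$. Then
$$\ch\Hh_{k,1}=\rk\W\cdot e^{b\kappa_1}
\sum_{m\geq0}(-1)^m\frac{B_{m+1}(d)}{(m+1)!}\,\kappa_m .$$
If $\Hh_{k,1}\neq0$, then
$\Delta(\Hh_{k,1})=\dfrac{d^2}{(2d-1)(g-1)}\,\Xi(d)$.}

\subsubsection{Proof.}
Let $\Pi':\Bun\times_\M\Xf\to\Xf$ be the projection. Unstable bundles
have codimension at least $g\geq3$ in $\Bun(X)$. So $R^0\Pi'_*$ and
$R^1\Pi'_*$ of a vector bundle may be computed on the semistable locus,
which has a projective good moduli space. The base change argument of
Proposition~\ref{finite} then gives
$$\Pi'_*(\Ll^k\otimes\ad\mathcal P)=\W,\qquad
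R^1\Pi'_*(\Ll^k\otimes\ad\mathcal P)=0 .$$

A general bundle has no infinitesimal automorphisms, so
$q_*\ad\mathcal P=0$ and $\T=Rq_*\ad\mathcal P[1]$. Push
$\Ll^k\otimes\ad\mathcal P$ forward to $\M$ through $\Bun$ and through
$\Xf$. Comparing degrees zero and one, we find $\pi_*\W=0$ and
$R^1\pi_*\W=\Hh_{k,1}$. Thus
$$\ch\Hh_{k,1}=-\pi_*\Bigl(\ch\W\cdot\frac{\psi}{e^\psi-1}\Bigr).$$
The first formula follows from \eqref{chW} and the identity
$B_m(-w)=(-1)^mB_m(1+w)$.

The factor $\rk\W\cdot e^{b\kappa_1}$ does not affect $\Delta$. The
remaining sum begins with
$(2d-1)(g-1)-B_2(d)\kappa_1/2+B_3(d)\kappa_2/6$, which gives the second
formula. \qed

\subsubsection{Proof of Theorem \ref{no}(2).}
By Lemma~\ref{Xi} and Propositions~\ref{asymptotic} and~\ref{one}, we
have $\Delta(\Hh_{k,n})\neq0$ in each of the stated cases. \qed

\section{The Flat Deformation.}\label{deformation}

The sections of $\Hh_k$ may be regarded as symbols of differential
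operators which raise the level by $k$. In this section we lift these
symbols to operators, and differentiate the operators by means of the
heat equations at the two levels.

\subsection{Operators between two levels.}

For $a\in\C$, let $\D_{\Ll^a}$ be the sheaf of differential operators
on $\Bun^s$ twisted by $\Ll^a$. Let $\D^{\mathrm{rel}}_{\Ll^a}$ be its
subalgebra of relative operators, namely those which commute with
functions on $\M$. For an integer $k$, the sheaf
$$\Ll^k\otimes\D_{\Ll^a}=\D_{\Ll^{a+k}}\otimes\Ll^k$$
is a left $\D_{\Ll^{a+k}}$--module and a right $\D_{\Ll^a}$--module.
When $a$ is an integer, it is the sheaf of differential operators from
$\Ll^a$ to $\Ll^{a+k}$. We define
$$\E_{k,a}=(\Pi|_{\Bun^s})_*
\bigl(\Ll^k\otimes\D^{\mathrm{rel}}_{\Ll^a}\bigr),$$
and let $F_n$ be the subsheaf of operators of order at most $n$. By
Proposition~\ref{finite}(1), the principal symbol gives an injection
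$$\sigma:F_n/F_{n-1}\longrightarrow\Hh_{k,n}.$$

\subsubsection{Proof of Theorem \ref{yes}(1).}
We must show that $\sigma$ is surjective. Let $S$ be affine and \'etale
over $\M$. As in \cite{BD}, \S\S1.1--1.2, the sheaf
$\D^{\mathrm{rel}}_{\Ll^a}$ extends to a filtered quasi-coherent sheaf
$\widetilde\D$ on the whole stack $\Bun_S$. On a smooth chart
$U\to\Bun_S$, it is the quotient of the twisted differential operators
of $U/S$ by the left ideal generated by $\Theta_{U/\Bun_S}$.

By \S\ref{facts}(a), the symbols of a local basis of
$\Theta_{U/\Bun_S}$ form a regular sequence. Hence they generate the
associated graded of this ideal, and $\gr_m\widetilde\D=\Sym^m\T$.
Proposition~\ref{finite}(3) and induction on $n$ now give
$$H^1(\Bun_S,\Ll^k\otimes\widetilde\D_{\leq n-1})=0 .$$
So every section of $\Hh_{k,n}$ over $S$ lifts to a section of
$\Ll^k\otimes\widetilde\D_{\leq n}$. Its restriction to $\Bun^s_S$ is
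the required operator. \qed

\subsection{The connection.}

For $c\in\C$, let $\D_c$ be the sheaf of twisted differential operators
on $\M$ of Virasoro central charge $c$. Its operators of order at most
one form a Lie algebroid $\A_c$, an extension of $\Theta_\M$ by
$\Oo_\M$. This extension is additive in $c$ under Baer sum. A
projectively flat connection of central charge $c$ is a
$\D_c$--module structure, or equivalently an action of $\A_c$ in which
$1$ acts as the identity. Put
$$c(a)=\frac{a\dim G}{a+\hv}.$$

\subsubsection{\bf Theorem.}\label{heat}
(\cite{BF}, Theorem 1.2.1 and \S5.)
{\em For every $a\neq-\hv$ there is a canonical homomorphism of sheaves
of algebras
$$S_a:\D_{-c(a)}\longrightarrow(\Pi|_{\Bun^s})_*\D_{\Ll^a}$$
extending the pullback of functions. If $\xi\in\A_{-c(a)}$ has symbol
$v$, then $S_a(\xi)$ is locally the sum of a first order operator whose
symbol lifts $v$ and a relative second order operator with symbol
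$-Q_v/(a+\hv)$. For integers $a\geq0$, the action of $S_a$ on $\V_a$ is
the Hitchin connection.}

\medskip

The local form of $S_a(\xi)$ comes from its definition as the
localization of the difference between a Virasoro generator and the
corresponding Segal--Sugawara operator. It fixes our normalization of
$Q_v$, which is independent of $a$. For the last assertion see also
\cite{La}.

\subsubsection{Proof of Theorem \ref{yes}(2).}
We have $\epsilon=1/(a+\hv)-1/(a+k+\hv)$, and therefore
$$c:=c(a)-c(a+k)=-\epsilon\,\hv\dim G .$$
A local section $\xi$ of $\A_c$ is represented by a pair
$$(\xi',\xi'')\in\A_{-c(a+k)}\times\A_{-c(a)}$$
with a common symbol $v$. Pairs $(f,f)$ with $f\in\Oo_\M$ represent
zero, and $(1,0)$ represents the unit. For a local section $P$ of
$\E_{k,a}$ we set
\begin{equation}\label{nabla}
\nabla_\xi P=S_{a+k}(\xi')\,P-P\,S_a(\xi'').
\end{equation}

Let $f\in\Oo_\M$. It commutes with $P$, and its commutator with either
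heat operator is $v(f)$. Hence
$$[\nabla_\xi P,f]=v(f)P-Pv(f)=0 .$$
So $\nabla_\xi P$ is a relative operator, that is, a section of
$\E_{k,a}$. The same commutation rules show that $(f,f)$ acts by zero,
that $(1,0)$ acts as the identity, and that
$$\nabla_{f\xi}P=f\nabla_\xi P,\qquad
\nabla_\xi(fP)=v(f)P+f\nabla_\xi P .$$
Left and right multiplications commute, and $S_a$ and $S_{a+k}$ are
homomorphisms. It follows that
$[\nabla_{\xi_1},\nabla_{\xi_2}]=\nabla_{[\xi_1,\xi_2]}$. Thus
$\E_{k,a}$ is a $\D_c$--module.

To compute the leading term, work locally on $\Bun^s$. Trivialize $\Ll$
and choose a vector field $\tilde v$ lifting $v$. By
Theorem~\ref{heat},
$$S_{a+k}(\xi')=\tilde v+R',\qquad S_a(\xi'')=\tilde v+R'',$$
where $R'$ and $R''$ are relative operators of order two, with symbols
$-Q_v/(a+k+\hv)$ and $-Q_v/(a+\hv)$. If $P$ has order at most $n$, then
so does $[\tilde v,P]$. The remaining term $R'P-PR''$ has order at most
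$n+2$, and its symbol in that order is $\epsilon Q_v\sigma(P)$. \qed

\subsubsection{Remark.}
Multiplication by $Q_v$ is injective for $v\neq0$. So every nonzero
section of $\E_{k,a}$ generates a submodule of infinite rank, and there
are no nonzero horizontal sections, in agreement with
Theorem~\ref{no}(3). Projective representations of the mapping class
group arise instead from quotients of $\E_{k,a}$, such as its image in
$\mathcal Hom(\V_a,\V_{a+k})$.

\subsubsection{Proof of Theorem \ref{yes}(3).}
For a section $s$ of $\V_a$, formula \eqref{nabla} reads
$$(\nabla_\xi P)s=S_{a+k}(\xi')(Ps)-P\bigl(S_a(\xi'')s\bigr).$$
This says that the map to $\mathcal Hom(\V_a,\V_{a+k})$ is horizontal.

For injectivity, fix a curve $X$. Some power $\Ll^m$ descends to a very
ample line bundle on the moduli space of semistable bundles on $X$.
Near a general point, $\Bun^s(X)$ is \'etale over that moduli space.
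Hence the global sections of $\Ll^{mn}$ generate $n$--jets at a general
point. Since $\Ll$ has a nonzero section, the same holds for $\Ll^a$
whenever $a\geq mn$.

For such $a$, an operator of order at most $n$ which kills all global
sections of $\Ll^a$ is zero. The fiber of $F_n$ at $X$ embeds in the
space of operators on $\Bun^s(X)$, as one sees on symbols using
Proposition~\ref{finite}(1). So the map of vector bundles
$F_n\to\mathcal Hom(\V_a,\V_{a+k})$ is injective on the fiber at $X$.
As $\M$ is irreducible, it is injective as a map of sheaves. \qed

\subsection{Level one.}

At level one in type $A$ the module $\Hh_1$ can be described exactly.
The proof extends to all Hitchin fibers the restriction argument of
Beauville, Narasimhan and Ramanan \cite{BNR}.

\subsubsection{\bf Proposition.}\label{level one}
{\em
\begin{enumerate}
\item For $G=SL_\ell$, the multiplication map
$\R\otimes\V_1\to\Hh_1$ is an isomorphism.

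\item For $G=SL_2$ and $a\neq-2,-3$, the connection induces an
isomorphism of $\D_c$--modules
$$\D_c\otimes_{\Oo}\V_1\cong\E_{1,a},\qquad c=-\frac6{(a+2)(a+3)} .$$
\end{enumerate}
}

\subsubsection{Proof.}
It suffices to prove (1) for a fixed curve $X$. Write $V$ for the fiber
of $\V_1$, and regard the fiber of $\Hh_1$ as a coherent sheaf $H$ on
the Hitchin base. It is torsion-free. It is also reflexive, because
$\chi$ is flat and $\Higgs(X)$ is Cohen--Macaulay. By \cite{BNR}, both
$V$ and the space of sections of $\Ll$ on a general Hitchin fiber have
dimension $\ell^g$. So $V\otimes\Oo\to H$ is a map of reflexive sheaves
of the same rank.

A general bundle $E$ has no nonzero nilpotent Higgs field \cite{Lau}.
For such $E$, the restriction of $\chi$ to $H^0(X,\ad E\otimes\omega)$
is a weighted homogeneous map of $N$--dimensional vector spaces whose
zero fiber is a point. It is therefore finite and surjective. Thus
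every Hitchin fiber dominates $\Bun(X)$, and no nonzero element of $V$
vanishes identically on one.

It follows that $V\otimes\Oo\to H$ is injective on the fiber at every
closed point. It is then an isomorphism wherever $H$ is locally free.
The complement of that locus has codimension at least two, so
reflexivity gives (1).

For $G=SL_2$ we have $\R=\Sym\Theta_\M$. The action of $\D_c$ on
$F_0=\V_1$ sends $(\D_c)_{\leq j}\otimes\V_1$ to $F_{2j}$. By
Theorem~\ref{yes}(2), the induced map
$\Sym^j\Theta_\M\otimes\V_1\to\Hh_{1,2j}$ is $\epsilon^j$ times
multiplication. By (1) this map is an isomorphism and the odd weight
spaces vanish. This proves (2). \qed

\end{document}
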